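\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Flb}{\overline{\F}_\ell}
\newcommand{\Zlb}{\overline{\Z}_\ell}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\REnd}{\mathrm{REnd}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}

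\title[Disjointness by hyperbolic localization]{On the Brou\'e--Michel
disjointness conjecture: a short proof of Eteve's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} Eteve has shown that the cohomology complex of the
Deligne--Lusztig variety attached to a suitable good root of the full twist has
no self-extensions in nonzero degree, with modular, integral or rational
coefficients. We give a short proof which does not use the Hecke category. Its
place is taken by a K\"unneth formula on each Bruhat cell and one application of
Braden's hyperbolic localization theorem.

\tableofcontents

\section{Introduction}

Brou\'e's abelian defect conjecture \cite{Bro} predicts that a block with
abelian defect group is derived equivalent to its Brauer correspondent. For
finite reductive groups in non-defining characteristic, the equivalence should
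be induced by the cohomology complex of a Deligne--Lusztig variety. Such a
complex cannot have self-extensions in nonzero degree, and this is the property
that concerns us here.

Let $G$ be a connected reductive group over $\overline{\F}_q$, with a Frobenius
endomorphism $F$ and an $F$-stable Borel pair $B=TU$. Let $W$ be the Weyl group,
$l$ its length function and $\delta$ the automorphism induced by $F$. Fix a
prime $\ell$ not dividing $q$. For $c\in W$ with representative $\dot c$, the
Deligne--Lusztig varieties are
\[
X(c)=\{gB : g^{-1}F(g)\in BcB\},\qquad
Y(\dot c)=\{gU : g^{-1}F(g)\in U\dot cU\}.
\]
Brou\'e and Michel described the relevant elements $c$ in terms of the braid
group. Write $\mathbf{w}$ for the positive lift of $w\in W$, and
$\FT=\mathbf{w}_0^2$ for the full twist.

\begin{defi}
Let $d\geq 2$. We say that $c\delta\in W\delta$ is a \emph{good $d$-th root of
the full twist} if $(\mathbf{c}\delta)^d=\FT\,\delta^d$ and
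$l((c\delta)^j)=j\,l(c)$ for $1\leq j\leq d/2$. We say that $d$ is
\emph{regular} if some element of $W\delta$, acting on the complexified
reflection representation, has an eigenvector of eigenvalue $e^{2\pi i/d}$ that
lies on no reflecting hyperplane.
\end{defi}

Roots of the full twist exist only for regular $d$, see \cite{BM}.

\begin{conj}[{part of \cite[Conjecture 5.7]{BM}}]
If $c\delta$ is a good root of the full twist, no irreducible representation of
$G^F$ occurs in two different groups $H^i_c(X(c),\Qlb)$.
\end{conj}

We give a new proof of the main theorem of \cite{Ete}. In the statement,
$W(c\delta)$ denotes the centralizer of $c\delta$ in $W$.

\begin{thm}[{\cite[Theorem 3.4.1]{Ete}}]\label{thm:main}
Let $d\geq 2$ be regular. There is a good $d$-th root of the full twist $c\delta$
such that, for each $\Lambda\in\{\Flb,\Zlb,\Qlb\}$, the complex
\[
\REnd_{\Lambda G^F}\bigl(\RG_c(Y(\dot c),\Lambda)\bigr)
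\]
is concentrated in degree $0$. Moreover, the representations $H^i_c(X(c),\Qlb)$
are pairwise disjoint, and
\[
\dim\End_{G^F}\bigl(\RG_c(X(c),\Qlb)\bigr)=|W(c\delta)|.
\]
\end{thm}

Before \cite{Ete}, disjointness over $\Qlb$ had been established in particular
cases, among them:
\begin{enumerate}
\item Coxeter elements \cite{Lus76} and the longest element \cite{Lus78};
\item groups of small rank \cite{DMR};
\item split groups of type $A$ \cite{Dud,BDR}.
\end{enumerate}

The only general proof we know of is that of \cite{Ete}. It moves the problem to
the free monodromic Hecke category, by means of the horocycle correspondence, its
Mackey filtration and a description of the intertwining operators. It then
filters convolution products of standard and costandard objects, using the theory
of rational permutation braids. The proof below needs none of these. It works
with constructible $\F_\ell$-sheaves on $G$ and never forms a convolution. It has
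three steps.
\begin{enumerate}
\item By self-duality and Nakayama's lemma, it is enough to bound the degrees of
the endomorphism complex from above, over $\F_\ell$. Lang's map reduces this to
a bound on the cohomology of one explicit complex on $G$ for each $x\in W$
(Proposition \ref{prop:lang}).
\item On the Bruhat cell of $y\in W$, that cohomology splits into two factors by
the K\"unneth formula. The first vanishes unless $c\delta(x)\leq y$, because its
support is empty. The second vanishes unless $y\leq xc$, by Braden's theorem.
When $x$ commutes with $c\delta$, a dimension count gives the bound
(Proposition \ref{prop:pairing}).
\item For a suitable $c$, the inequality $c\delta(x)\leq xc$ and its mirror
image force $x$ to commute with $c\delta$ (Lemma \ref{lem:centralizer}).
\end{enumerate}

\begin{rque}
The argument applies to every $c$ such that $c\delta+(c\delta)^{-1}$ has a
strictly dominant eigenvector, which is also the condition used in \cite{Ete}.
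That paper contains two further theorems, on the braid group action and on
parabolic varieties. We do not treat them.
\end{rque}

\subsection{Notation and conventions}

\subsubsection{Groups}
Let $B^-=TU^-$ be the Borel subgroup opposite to $B$. Put $N=\dim U$ and
$b=\dim B$, and write ${}^xH=xHx^{-1}$. The symbol $\dot y$ stands for an
arbitrary representative of $y\in W$ in $N_G(T)$. The Bruhat order is denoted by
$\leq$, and $l(w\delta^j)=l(w)$.

\subsubsection{Roots}
The positive and negative roots $\Phi^\pm$ lie in $V=X^*(T)\otimes\mathbb{R}$,
and $C^+\subset V$ is the open dominant chamber. We also write $\delta$ for the
finite order automorphism of $V$ induced by $F$, so that $\delta C^+=C^+$ and
$\delta x\delta^{-1}=\delta(x)$ for $x\in W$. The scalar product
$\langle-,-\rangle$ on $V$ is invariant under $W$ and $\delta$.

\subsubsection{Sheaves}
Coefficients are in $k=\F_\ell$ unless otherwise stated. Functors on sheaves are
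derived, and Tate twists are ignored. We write $M\in\DD^{\leq e}$ if $H^i(M)=0$
for $i>e$. For a complex $A$ on $G$ and $g\in G$, the translates $gA$ and $Ag$
have stalks $A_{g^{-1}a}$ and $A_{ag^{-1}}$ at $a$.

We use the following consequence of proper base change. Let $Z\to S$ be a
morphism of varieties with fibres $Z_s$, and let $A$ be a constructible complex
on $Z$. Then
\begin{equation}\label{eq:fibres}
\RG_c(Z_s,A)\in\DD^{\leq e}\text{ for all }s
\quad\Longrightarrow\quad
\RG_c(Z,A)\in\DD^{\leq e+2\dim S}.
\end{equation}
In particular, $\RG_c(Z,A)$ vanishes if all the $\RG_c(Z_s,A)$ do.

\subsection{Attribution}
The plan of isolating one term for each $x\in W$ and constraining it by two
Bruhat inequalities comes from \cite{Ete}. So do Lemma \ref{lem:centralizer}, the
root count in Lemma \ref{lem:cells}, and the use of self-duality, which appears
there in the parabolic case. The change of variables in Proposition
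\ref{prop:lang} is adapted from the proof of the orthogonality relations in
\cite[\S 6]{DL}. Lemma \ref{lem:roots} is known, and its proof follows the
geometric method of \cite{HN}. Applying Braden's theorem to the conjugation action
on $G$ is familiar from the theory of character sheaves, see \cite{DG}. All the
lemmas just mentioned are proved below. Our contribution is the direct proof of
Proposition \ref{prop:pairing}, and the reduction of the theorem to this one-sided
estimate.

\subsection{AI use}
This text was written by an AI system.

\section{Preliminaries}

\subsection{Translates of Bruhat cells}

\begin{lem}\label{lem:cells}
Let $x,w,y\in W$.
\begin{enumerate}
\item If $xBwB$ meets $ByB$, then $xw\leq y$. If it meets $B^-yB$, then
$y\leq xw$.
\item If $y=xw$, then $U\dot y\cap xBwB$ has dimension
$N-\frac12\bigl(l(x)+l(y)-l(w)\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $xBwB/B$ is the ${}^xU$-orbit of the point $xwB$, so a cocharacter of
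$T$ contracts it to that point. Hence every closed $T$-stable subset of $G/B$
that meets it contains $xwB$. Apply this to the closures of $ByB/B$ and
$B^-yB/B$. Their $T$-fixed points are the $zB$ with $z\leq y$ and with $z\geq y$
respectively.

(2) Multiplied on the right by $\dot y^{-1}$, the two sets become
\[
U=(U\cap{}^yU^-)(U\cap{}^yU)\qquad\text{and}\qquad
{}^xB\,{}^yB=({}^xU\cap{}^yU^-)\,{}^yB.
\]
The product map ${}^yU^-\times{}^yB\to G$ is injective, so their intersection is
$(U\cap{}^xU\cap{}^yU^-)(U\cap{}^yU)$. Its dimension is $N-|I_x\cap I_y|$, where
$I_z=\Phi^+\cap z\Phi^-$. Finally $|I_z|=l(z)$, and the symmetric difference of
$I_x$ and $I_y$ has $l(x^{-1}y)=l(w)$ elements.
\end{proof}

\subsection{Standard sheaves and hyperbolic localization}\label{sec:sheaves}

\begin{defi}
A local system $\Mcal$ on $BwB$ is \emph{monodromic} if it is equivariant for
left and right translation by $U$ and, for some $e\geq1$, for the action
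$(t,t')\cdot a=t^eat'^{-e}$ of $T\times T$. Given such an $\Mcal$, let
$j:BwB\to G$ be the inclusion and put $\Delta=j_!\Mcal$ and $\nabla=j_*\Mcal$.
For $n,m\in N_G(T)$, put
\[
P_{\Mcal}(n,m)=\RG_c(G,\Delta m\otimes n\nabla).
\]
\end{defi}

By base change, $\Delta$ and $\nabla$ have the same equivariance as $\Mcal$.

\begin{thm}[{\cite{Bra}; \cite[Theorem B]{Rich} for torsion coefficients}]
\label{thm:braden}
Let $\Gm$ act on an affine variety $Z$, with fixed locus $Z^0$, attracting locus
$Z^+$ and repelling locus $Z^-$. Let $i_\pm:Z^\pm\to Z$ be the inclusions and
$p_\pm:Z^\pm\to Z^0$ the limit maps. If $A$ is a bounded constructible complex on
$Z$ whose pullbacks along the action and the projection $\Gm\times Z\to Z$ are
isomorphic, then $p_{+!}\,i_+^*A\cong p_{-*}\,i_-^!A$.
\end{thm}

\begin{lem}\label{lem:braden}
Let $n,\dot y\in N_G(T)$. If $B^-\dot y$ does not meet $nBwB$, then
$\RG_c(U\dot y,n\nabla)=0$.
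\end{lem}

\begin{proof}
Let $\Gm$ act on $G$ by conjugation through $e$ times a strictly dominant
cocharacter. Then $G^0=T$, $G^+=B$ and $G^-=B^-$. The complex
$A=n\nabla\dot y^{-1}$ is equivariant because $\Mcal$ is monodromic. It is a
$*$-direct image from $nBwB\dot y^{-1}$, which is disjoint from $B^-$, so
$i_-^!A=0$ by base change. Theorem \ref{thm:braden} gives $p_{+!}\,i_+^*A=0$. The
stalk of this complex at $1\in T$ is $\RG_c(U,A)=\RG_c(U\dot y,n\nabla)$.
\end{proof}

\subsection{Deligne--Lusztig varieties and Lang's map}\label{sec:lang}

Fix $c\in W$ and write $Y=Y(\dot c)$, a smooth variety of pure dimension $l(c)$.
Define
\[
\tau:BcB\to T,\quad ut\dot cu'\mapsto t,\qquad\qquad
\lambda:T\to T,\quad t\mapsto t\,\dot cF(t)^{-1}\dot c^{-1}.
\]
The map $\lambda$ is an \'etale isogeny, so $\Mcal=\tau^*\lambda_*k$ is a local
system on $BcB$. It is monodromic, since $t\mapsto t^e$ factors through $\lambda$
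for $e=|\ker\lambda|$.

\begin{prop}\label{prop:lang}
Suppose that $P_{\Mcal}(n,F(n))\in\DD^{\leq2(b+l(c)-l(x))}$ for every $x\in W$
and every representative $n$ of $x$. Then
\[
M:=\RG_c(Y,k)\Lotimes_{kG^F}\RG(Y,k)\in\DD^{\leq2l(c)}.
\]
\end{prop}

\begin{proof}
Let $L(g)=g^{-1}F(g)$, and let $f:Y\to G/B$ and $\pi:G\to G/B$ be the natural
maps. For $t\in T$, the point $gtU$ lies in $Y$ if and only if $L(g)\in BcB$ and
$\tau(L(g))=\lambda(t)$. As $\pi$ and $L$ are smooth, base change gives
$G^F$-equivariant isomorphisms
\[
\pi^*f_!k\cong L^*\Delta,\qquad \pi^*f_*k\cong L^*\nabla.
\]
Put $K=f_!k\boxtimes f_*k$. Since $G/B$ is proper,
$M=k\Lotimes_{kG^F}\RG((G/B)^2,K)$. Consider the map
\[
\varpi:G^2\to G^2,\qquad
(g_1,g_2)\mapsto(g,a)=(g_1^{-1}g_2,\;g_1^{-1}F(g_2)).
\]
We have $L(g_1)=aF(g)^{-1}$ and $L(g_2)=g^{-1}a$. By the first formula and Lang's
theorem, $\varpi$ is a torsor under the diagonal action of $G^F$. By both
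formulas, $(\pi\times\pi)^*K\cong\varpi^*\Kcal$ equivariantly, for a complex
$\Kcal$ whose restriction to $\{g\}\times G$ is $\Delta F(g)\otimes g\nabla$. The
projection formula for $\varpi$ and for $\pi\times\pi$ now gives
\[
\RG_c(G^2,\Kcal)\cong
k\Lotimes_{kG^F}\RG\bigl((G/B)^2,K\otimes(\pi\times\pi)_!k\bigr).
\]
The cohomology sheaves of $(\pi\times\pi)_!k$ are $G^2$-equivariant. As $B$ is
connected, they are constant with trivial action. The highest one is $k$, in
degree $4b$. Hence, if $i$ is the largest degree with $H^i(M)\neq0$, then
$H_c^{i+4b}(G^2,\Kcal)\cong H^i(M)$. It remains to show that
$\RG_c(G^2,\Kcal)\in\DD^{\leq4b+2l(c)}$.

Let $g=unu'\in BxB$, with $u,u'\in U$ and $n$ a representative of $x$. Since
$\Delta$ and $\nabla$ are $U$-equivariant on both sides,
\[
\Delta F(g)\otimes g\nabla\cong u\,\bigl(\Delta F(n)\otimes n\nabla\bigr)\,F(u').
\]
Thus $\RG_c(\{g\}\times G,\Kcal)\cong P_{\Mcal}(n,F(n))$. As
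$\dim BxB=b+l(x)$, the hypothesis and \eqref{eq:fibres} give
$\RG_c(BxB\times G,\Kcal)\in\DD^{\leq4b+2l(c)}$. The sets $BxB\times G$ stratify
$G^2$, so we are done.
\end{proof}

\section{Disjointness of the cohomology}

\subsection{Good roots with a dominant eigenvector}

\begin{lem}\label{lem:roots}
If $d\geq2$ is regular, there is a good $d$-th root of the full twist
$\sigma=c\delta$ such that $\sigma+\sigma^{-1}$ has an eigenvector in $C^+$.
\end{lem}

\begin{proof}
Choose $\sigma\in W\delta$ and $v\in V\otimes\mathbb{C}$, on no reflecting
hyperplane, with $\sigma v=e^{2\pi i/d}v$. Put
$\rho(t)=\mathrm{Re}(e^{2\pi it/d}v)$ for real $t$. Then
\[
\sigma\rho(t)=\rho(t+1),\qquad \rho(t+d/2)=-\rho(t).
\]
Every root restricts to a nonzero sinusoid on this path. So each reflecting
hyperplane is crossed at a set of times forming one class modulo $d/2$. After
multiplying $v$ by a scalar, we may assume that no crossing time is in
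$\frac12\Z$. After conjugating by $W$, we may assume that $\rho(0)\in C^+$. This
vector is the required eigenvector, since
$\rho(1)+\rho(-1)=2\cos(2\pi/d)\rho(0)$. Write $\sigma=c\delta$.

For $t\in\frac12\Z$ define $z_t\in W$ by $\rho(t)\in z_tC^+$, and put
$z_{s,t}=z_s^{-1}z_t$. Then $z_{t,t+d/2}=w_0$. For $j\in\Z$ we have
$z_j=\sigma^j\delta^{-j}$, and hence $z_{j,j+1}=\delta^j(c)$. In an interval of
length at most $d/2$ no hyperplane is crossed twice. Therefore
\[
l(z_{r,t})=l(z_{r,s})+l(z_{s,t})\qquad\text{for }r\leq s\leq t\leq r+d/2.
\]
It follows that $l(\sigma^j)=l(z_{0,j})=j\,l(c)$ for $1\leq j\leq d/2$, and that
\[
(\mathbf{c}\delta)^d\delta^{-d}
=\prod_{j=0}^{d-1}\mathbf{z}_{j,j+1}
=\prod_{j=0}^{2d-1}\mathbf{z}_{j/2,(j+1)/2}
=\mathbf{z}_{0,d/2}\,\mathbf{z}_{d/2,d}=\FT.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:centralizer}
Let $\sigma=c\delta$, and suppose that $\sigma+\sigma^{-1}$ has an eigenvector
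$\rho\in C^+$. If $x\in W$ satisfies $c\delta(x)\leq xc$ and
$c^{-1}x\leq\delta(x)c^{-1}$, then $c\delta(x)=xc$.
\end{lem}

\begin{proof}
For $\mu,\nu\in C^+$, the function $y\mapsto\langle y\mu,\nu\rangle$ is strictly
decreasing for the Bruhat order. Indeed, that order is generated by the relations
$y<ys_\alpha$ with $\alpha,y\alpha\in\Phi^+$, and for these
\[
\langle y\mu,\nu\rangle-\langle ys_\alpha\mu,\nu\rangle
=2\,\frac{\langle\mu,\alpha\rangle\langle y\alpha,\nu\rangle}
{\langle\alpha,\alpha\rangle}>0.
\]
Take $(\mu,\nu)=(\delta\rho,\rho)$ in the first hypothesis and
$(\mu,\nu)=(\rho,\delta\rho)$ in the second. We obtain
\[
\langle\sigma x\rho,\rho\rangle\geq\langle x\sigma\rho,\rho\rangle,\qquad
\langle\sigma^{-1}x\rho,\rho\rangle\geq\langle x\sigma^{-1}\rho,\rho\rangle,
\]
and the first inequality is strict unless $c\delta(x)=xc$. Let $\kappa$ be the
eigenvalue of $\rho$. As $\sigma+\sigma^{-1}$ is self-adjoint, the left sides and
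the right sides both add up to $\kappa\langle x\rho,\rho\rangle$. So neither
inequality is strict.
\end{proof}

\subsection{Pairing standard and costandard sheaves}

\begin{prop}\label{prop:pairing}
Let $\Mcal$ be a monodromic local system on $BwB$, and let $n,m\in N_G(T)$
represent $x,x'\in W$.
\begin{enumerate}
\item If $P_{\Mcal}(n,m)\neq0$, then $wx'\leq xw$ and $w^{-1}x\leq x'w^{-1}$.
\item If $wx'=xw$ and $l(x)=l(x')$, then
$P_{\Mcal}(n,m)\in\DD^{\leq2(b+l(w)-l(x))}$.
\end{enumerate}
\end{prop}

\begin{proof}
Stratify $G$ by the cells $ByB$. Each cell maps to $T$, and the fibres are the
sets $U\dot yU$, where $\dot y$ runs over the representatives of $y$. The map
\[
U\times U\to U\dot yU,\qquad (u,u')\mapsto u\dot yu',
\]
is a trivial fibration in affine spaces of dimension $N-l(y)$. Now $\Delta m$ is
$U$-equivariant on the left and $n\nabla$ is $U$-equivariant on the right. So the
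pullback of $\Delta m\otimes n\nabla$ to $U\times U$ is an external product, and
the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
\RG_c(U\dot yU,\Delta m\otimes n\nabla)\,[-2(N-l(y))]\cong
\RG_c(\dot yU,\Delta m)\otimes\RG_c(U\dot y,n\nabla).
\end{equation}

If the first factor is nonzero, then $\dot yU$ meets $BwBx'$. Taking inverses and
applying Lemma \ref{lem:cells}(1), we get $wx'\leq y$. If the second factor is
nonzero, then $B^-\dot y$ meets $xBwB$ by Lemma \ref{lem:braden}, and Lemma
\ref{lem:cells}(1) gives $y\leq xw$. Thus the cell $ByB$ contributes to
$P_{\Mcal}(n,m)$ only if
\begin{equation}\label{eq:sandwich}
wx'\leq y\leq xw.
\end{equation}
This proves the first inequality of (1). The pullback $\Mcal'$ of $\Mcal$ under
inversion is a monodromic local system on $Bw^{-1}B$, and the substitution
$a\mapsto na^{-1}m$ identifies $P_{\Mcal}(n,m)$ with $P_{\Mcal'}(m,n)$. The first
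inequality for $P_{\Mcal'}(m,n)$ is the second inequality of (1).

We turn to (2). By \eqref{eq:sandwich}, only $y=wx'=xw$ contributes. Put
\[
h=N-\tfrac12\bigl(l(x)+l(y)-l(w)\bigr).
\]
By Lemma \ref{lem:cells}(2), the set $U\dot y\cap xBwB$ has dimension $h$. So does
$\dot yU\cap BwBx'$, by the same lemma applied to its inverse and the equality
$l(x')=l(x)$.

The restriction of $\Delta m$ to $\dot yU$ is a sheaf, placed in degree $0$, which
vanishes outside $\dot yU\cap BwBx'$. Likewise, the restriction of $n\nabla$ to
$U\dot y$ is a sheaf in degree $0$ which vanishes outside $U\dot y\cap xBwB$. To
see this, suppose that $U\dot y$ meets $xBzB$. Then $x^{-1}ByB$ meets $BzB$, so
$w=x^{-1}y\leq z$ by Lemma \ref{lem:cells}(1). Hence $U\dot y$ avoids the boundary
of $xBwB$.

Both factors in \eqref{eq:kunneth} therefore lie in $\DD^{\leq2h}$. So
$\RG_c(U\dot yU,\Delta m\otimes n\nabla)$ vanishes in degrees above
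\[
4h-2(N-l(y))=2\bigl(N+l(w)-l(x)\bigr).
\]
Applying \eqref{eq:fibres} to $ByB\to T$ gives (2), since $b=N+\dim T$.
\end{proof}

\subsection{Concentration in degree $0$}

\begin{thm}\label{thm:general}
Let $c\in W$, and suppose that $c\delta+(c\delta)^{-1}$ has an eigenvector in
$C^+$. For $\Lambda\in\{\Flb,\Zlb,\Qlb\}$, the complex
$\REnd_{\Lambda G^F}(\RG_c(Y(\dot c),\Lambda))$ is a free $\Lambda$-module placed
in degree $0$.
\end{thm}

\begin{proof}
Let $Y$ and $\Mcal$ be as in Section \ref{sec:lang}. Let $n$ represent $x\in W$,
so that $F(n)$ represents $\delta(x)$, an element of the same length. By
Proposition \ref{prop:pairing}(1) and Lemma \ref{lem:centralizer}, we have
$P_{\Mcal}(n,F(n))=0$ unless $c\delta(x)=xc$. In that case Proposition
\ref{prop:pairing}(2) applies. So the hypothesis of Proposition \ref{prop:lang}
holds, and
\begin{equation}\label{eq:bound}
\RG_c(Y,k)\Lotimes_{kG^F}\RG(Y,k)\in\DD^{\leq2l(c)}.
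\end{equation}

The stabilizers in $G^F$ of points of $Y$ are unipotent, so their orders are prime
to $\ell$. By \cite[\S3]{DL} or \cite{Rick}, there is then a bounded complex $C$
of finitely generated projective $\Z_\ell G^F$-modules such that
$C_R=C\otimes_{\Z_\ell}R$ represents $\RG_c(Y,R)$, for $R=k$ and for $R=\Lambda$.
Put $E=\Hom^\bullet_{\Z_\ell G^F}(C,C)$. This is a bounded complex of finite free
$\Z_\ell$-modules, and $E_R=E\otimes_{\Z_\ell}R$ computes
$\REnd_{RG^F}(\RG_c(Y,R))$.

Write $(-)^\vee$ for the $k$-linear dual. As the terms of $C_k$ are projective,
\[
E_k\cong C_k^\vee\otimes_{kG^F}C_k.
\]
Poincar\'e duality gives $C_k^\vee\cong\RG(Y,k)[2l(c)]$, so $E_k\in\DD^{\leq0}$ by
\eqref{eq:bound}. On the other hand, the tensor--Hom adjunction gives
\[
E_k^\vee\cong\Hom^\bullet_{kG^F}(C_k,C_k^{\vee\vee})=E_k.
\]
Hence $E_k$ has cohomology only in degree $0$. By Nakayama's lemma, $E$ is
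homotopy equivalent to a free $\Z_\ell$-module placed in degree $0$. Tensoring
with $\Lambda$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $c$ by Lemma \ref{lem:roots}. The first assertion is Theorem
\ref{thm:general}. Since $X(c)$ is the quotient of $Y(\dot c)$ by a finite group
commuting with $G^F$, the complex $\RG_c(X(c),\Qlb)$ is a direct summand of
$\RG_c(Y(\dot c),\Qlb)$. So it has no self-extensions in nonzero degree. As
$\Qlb G^F$ is semisimple, this says that the groups $H^i=H^i_c(X(c),\Qlb)$ are
pairwise disjoint. Consequently
\[
\dim\End_{G^F}\bigl(\RG_c(X(c),\Qlb)\bigr)
=\sum_i\langle H^i,H^i\rangle_{G^F}
=\langle R_c,R_c\rangle_{G^F},\qquad R_c=\sum_i(-1)^iH^i.
\]
The orthogonality relation \cite[Theorem 6.8]{DL} states that
$\langle R_c,R_c\rangle_{G^F}=|W(c\delta)|$.
\end{proof}

\end{document}
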